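# Correlation functions for increasing subsequences in all ten symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains obtained pfaffian correlation functions for increasing subsequence problems symmetrized by six of the ten subgroups of the symmetry group of the square. We obtain them, with explicit kernels, for the other four. The two largest of these groups require a new Robinson–Schensted correspondence, and the full group leads to a new family of pfaffian measures on partitions.

## Introduction

In [Ra], Rains considered a random finite subset of the square, invariant under a group $G$ of symmetries, together with its Robinson–Schensted shape $\lambda$. He found kernels $K$ such that
$$\Pr\big(S\subset\{\lambda_j-j: j\ge1\}\big)=\operatorname{pf}K(S)\tag{0}$$
for all finite $S\subset\mathbb Z$. In some cases the pfaffian is a determinant, as in Okounkov's theorem [Ok] for the trivial group. Rains treats the five groups of Baik and Rains [BR], which preserve increasing subsets, and the group of rotations.

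These results have been extended to sequences of partitions and to other boundary conditions [BoR, FR, BBCS, BBNV], but the list of groups seems not to have grown. The symmetry group of the square has four more subgroups. Each contains a reflection in a line parallel to a side, which exchanges increasing and decreasing subsets. We write $\mathsf v$ and $\mathsf h$ for the groups with only a vertical or only a horizontal mirror, $\boxplus$ for the group they generate, and $\circledast$ for the full group. We prove (0) in these four cases. Thus **(0) holds for every symmetry group of the square.**

The cases $\mathsf v$ and $\mathsf h$ follow quickly from known results on shifted tableaux [Sa, Wo, Ha] and on the shifted Schur measure [TW, Ma]. The main work concerns $\boxplus$ and $\circledast$. We show that the shape is then always a self-conjugate partition $\Lambda(\mu)$, with empty 2-core and 2-quotient $(\mu,\mu')$, and that
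$$\Pr(\lambda^{\boxplus}=\Lambda(\mu))\propto s_\mu(p_+)s_\mu(p_-),\qquad \Pr(\lambda^{\circledast}=\Lambda(\mu))\propto\alpha^{f(\mu)}s_\mu(p).$$
Here $\alpha$ weights the points on the diagonals. For $\mu=(a_1,\dots,a_d\mid b_1,\dots,b_d)$ in Frobenius notation, $f(\mu)$ is the alternating sum of the $2d$ numbers $a_i+1$, $b_i$, taken in decreasing order. For these two groups we also find the joint correlation functions of several concentric rectangles, in the manner of [OR, BoR].

The new mirrors force points to share coordinates, so a convention for ties is needed. We use the usual one for weakly increasing subsequences of a word. Our models include the Poisson model and discrete models with "balanced" parameters. We allow points on the diagonals, but not on the horizontal and vertical mirrors.

Section 1 defines the models. Section 2 constructs the correspondence by folding domino insertion, and Section 3 shows what it does to peaks and fixed points. Section 4 expresses the weight $\alpha^{f(\mu)}$ in terms of free fermions. The kernels are derived in Sections 5 and 6, and Section 7 gives some limit laws.

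## 1. Models and doubled kernels

A subset of the plane is *increasing* if its points can be listed with $x_1<x_2<\cdots$ and $y_1\le y_2\le\cdots$. The shape $\lambda$ of a finite set $X$ is defined by letting $\lambda_1+\dots+\lambda_k$ be the largest size of a union of $k$ increasing subsets of $X$. By Greene's theorem, this is the Robinson–Schensted shape of the permutation obtained by rotating $X$ slightly counterclockwise. In particular, a quarter turn conjugates the shape. We put $M(\lambda)=\{\lambda_j-j\}$, so that
$$M(\lambda')=\{a:-1-a\notin M(\lambda)\}.$$

A *block* is a number $u\ge0$ together with a type: free, increasing or decreasing. In the two monotone types we require $u<1$. A free block gives a word of length $k$ the weight $u^k/k!$. A monotone block gives it the weight $u^k$ if it is strictly monotone in the prescribed direction, and $0$ otherwise.

A *parameter set* $p$ is a finite sequence of blocks. For a word $w$, let $F_p(w)$ be the sum, over all ways to cut $w$ into consecutive and possibly empty pieces, one for each block, of the product of the weights. Let $H(z;p)$ be the product of $e^{uz}$, $(1-uz)^{-1}$ and $1+uz$ over the free, increasing and decreasing blocks respectively. We specialize symmetric functions by $h_k(p)=[z^k]H(z;p)$, and write
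$$L(a\mid p,q)=[z^a]\frac{H(z;p)}{H(1/z;q)}$$
for the Laurent coefficients on the unit circle.

A *V-pair* is a decreasing block followed by an increasing block with the same $u$. We call $p$ *balanced* if it is a concatenation of free blocks and V-pairs. In that case $H(z;p)H(-z;p)=1$.

We use a random permutation and a random involution, both of random size, with laws
$$\Pr(\sigma)\propto F_{p_+}(\sigma)F_{p_-}(\sigma^{-1}),\tag{1.1}$$
$$\Pr(\sigma)\propto\alpha^{\operatorname{fix}(\sigma)}F_p(\sigma).\tag{1.2}$$
In (1.2) we assume $\alpha\ge0$, and $\alpha u<1$ for every monotone block. These are models of [BR, §7] with their ties resolved. Their total masses are finite, by the Cauchy and Littlewood identities.

We regard the cuts as part of the random object. They divide the graph of $\sigma$ into cells, one for each column block and row block. The cells are filled independently, subject to symmetry in (1.2). The points of a monotone block are then put in monotone order, and those of a free block in uniformly random order. It follows that we may discard the points outside any union of cells, symmetric in the case of (1.2). The remaining pattern, with its cuts, again has probability proportional to the product of its block weights, times $\alpha^{\operatorname{fix}}$ in (1.2).

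The four new shapes are those of the following sets.

| shape | set | law of $\sigma$ |
|---|---|---|
| $\lambda^{\mathsf v}$ | $\{(\pm i,\sigma_i)\}$ | (1.1), with $p_-$ balanced |
| $\lambda^{\mathsf h}$ | $\{(\sigma_i,\pm i)\}$ | (1.1), with $p_-$ balanced |
| $\lambda^{\boxplus}$ | $X(\sigma)=\{(\pm i,\pm\sigma_i)\}$, all four signs | (1.1), with $p_+,p_-$ balanced |
| $\lambda^{\circledast}$ | $X(\sigma)$ | (1.2), with $p$ balanced |

When all blocks are free, these are the symmetrized Poisson models. For example, a single free block $t$ in the last line gives a Poisson process of mean $t^2/2$ in an eighth of the square, and one of mean $\alpha t$ on a half-diagonal, together with their images.

As in [Ra], a pfaffian kernel is a $2\times2$ matrix kernel with $K^t=-K$, where $K^t(a,b)=K(b,a)^t$. In each of our cases, $M(\lambda)$ will contain both a copy of an auxiliary random set and a copy of its complement. We therefore need a small extension of the inclusion–exclusion formulas of [Ra]. Put
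$$E(a,b)=\delta_{ab}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad J=E-E^t.$$

**Lemma 1.1.** *Let $Y$ be a random subset of a countable set, and let $S_+,S_-$ be finite sets, not necessarily disjoint. If $\Pr(S\subset Y)=\operatorname{pf}K(S)$ for all finite $S$, then $\Pr(S_+\subset Y,\ S_-\cap Y=\emptyset)$ equals*
$$\operatorname{pf}[K;S_+,S_-]:=\operatorname{pf}\begin{pmatrix}K(S_+,S_+)&\sqrt{-1}\,(K-E)(S_+,S_-)\\ \sqrt{-1}\,(K+E^t)(S_-,S_+)&(J-K)(S_-,S_-)\end{pmatrix}.$$
*If instead $\Pr(S\subset Y)=\det C(S)$, then it equals*
$$\det[C;S_+,S_-]:=\det\begin{pmatrix}C(S_+,S_+)&C(S_+,S_-)\\(I-C)(S_-,S_+)&(I-C)(S_-,S_-)\end{pmatrix}.$$

*Proof.* For disjoint sets, both expressions expand to $\sum_{S\subset S_-}(-1)^{|S|}\Pr(S_+\cup S\subset Y)$. If $a\in S_+\cap S_-$, the probability is zero. The determinant then has two equal columns. In the pfaffian, the first row belonging to $a\in S_-$ is $\sqrt{-1}$ times the first row belonging to $a\in S_+$. ∎

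Each matrix in the lemma is the restriction of one fixed kernel on two copies of the ground set. Such formulas are therefore of the form (0).

## 2. Folded growth diagrams

Adding a domino to $\lambda$ moves an element of $M(\lambda)$ from some $c-2$ to $c$. We call $c$ the *label* of the domino. The domino is horizontal exactly when $c-1\notin M(\lambda)$. Conjugation replaces the label $c$ by $1-c$.

We recall domino insertion. It is due to Barbasch and Vogan and to Garfinkle, and the form below is due to van Leeuwen [vL]; see also [La, §3.1]. Let $X=-X$ be a finite set in which no two points share a coordinate and no coordinate is zero. Record each pair $\pm(x,y)$ as the point $(|x|,|y|)$, marked with the sign of $xy$. Draw a grid with one marked point in each row and column, and attach to the vertex $(s,t)$ the shape of $X\cap([-s,s]\times[-t,t])$. Then each edge adds a domino or nothing, and each square of the grid obeys the following rules.

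- **(D1)** If the square contains a point marked $+$ (respectively $-$), its top and right edges add two boxes to the first row (respectively column).
- **(D2)** If its bottom and left edges add the same horizontal (respectively vertical) domino, its top and right edges add two boxes to the next row (respectively column).
- **(D3)** Otherwise opposite edges carry equal labels, or are both empty.

Rule (D3) includes the usual completion of two overlapping dominoes to a $2\times2$ square.

For a partition $\mu$ put $Y(\mu)=\{\mu_j-j+1\}$, and define $\Lambda(\mu)$ by
$$M(\Lambda(\mu))=\{2a-1:a\in Y(\mu)\}\cup\{-2a:a\notin Y(\mu)\}.\tag{2.1}$$
This partition is self-conjugate, and $\Lambda(\emptyset)=\emptyset$. Give a box of content $k$ (column minus row) the *rank* $\max(2k+1,-2k)$. Thus the contents $0,-1,1,-2,\dots$ have ranks $1,2,3,4,\dots$.

By (2.1), a box of rank $c$ can be added to or removed from $\mu$ exactly when a domino of label $c$ can be added to or removed from $\Lambda(\mu)$. Adding that box to $\mu$ adds the two dominoes with labels $c$ and $1-c$ to $\Lambda(\mu)$. A *corner* is an addable or removable box, and we identify corners with their ranks.

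**Lemma 2.1.** *Let $c_1<\dots<c_r$ be the corners of $\nu$, and let $\chi$ be the indicator function of $M(\Lambda(\nu))$.*

*(a) The number $r$ is odd. The* top corner *$c_r$ is addable, and $\chi=0$ on $[c_r-1,\infty)$.*

*(b) Of the two* partners *$c_{2i-1}$ and $c_{2i}$, one is addable and one is removable. The function $\chi$ is constant on $[c_{2i-1}-1,c_{2i}-1]$. Its value there is $0$ exactly when the addable partner is the smaller.*

*(c) Rule (D1) with sign $+$ adds to $\Lambda(\nu)$ the domino with label $c_r$. Rule (D2), applied to a removable domino of $\Lambda(\nu)$ with label $c\ge1$, adds the domino labelled by the partner of $c$.*

*Proof.* Put $g(a)=\chi(a)+\chi(a-1)\in\{0,1,2\}$. Self-conjugacy gives $g(0)=1$, and $g(a)=0$ for large $a$. For $a\ge1$, the difference
$$g(a)-g(a-1)=\chi(a)-\chi(a-2)$$
is $1$ at removable corners, $-1$ at addable corners, and $0$ elsewhere. So $g$ leaves the value $1$ at $c_1,c_3,\dots$ and returns to it at $c_2,c_4,\dots$. This proves (a) and (b).

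The domino added to the first row has label $2+\max M(\Lambda(\nu))$, which is the last jump of $g$. If the removable domino $c$ is horizontal, (D2) adds the label $y+2$, where $y$ is the largest element of $M(\Lambda(\nu))$ below $c$. This is the jump preceding the jump from $0$ to $1$ at $c$. If the domino is vertical, (D2) adds as label the smallest nonelement above $c$. This is the jump following the jump from $1$ to $2$ at $c$. ∎

**Theorem 2.2.** *For any permutation $\sigma$, the shape of $X(\sigma)\cap([-i,i]\times[-j,j])$ has the form $\Lambda(\mu(i,j))$. The partitions $\mu(i,j)$ are empty when $ij=0$, and each unit edge adds a box or nothing. The unit square with upper right vertex $(i,j)$ obeys the following rules.*

- **(F1)** *If $\sigma_i=j$, its top and right edges add the top corner.*
- **(F2)** *If its bottom and left edges add the same box, producing $\nu$, its top and right edges add the partner of that box in $\nu$.*
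- **(F3)** *Otherwise opposite edges add the same box, or are both empty.*

*Proof.* Rotate $X(\sigma)$ slightly counterclockwise. The four points $(\pm i,\pm\sigma_i)$ give a $+$ in column $2i-1$ and row $2\sigma_i$, and a $-$ in column $2i$ and row $2\sigma_i-1$. Group the squares of the domino grid into $2\times2$ arrays. We prove by induction that the vertices of these arrays carry the stated shapes. We prove at the same time that a side adding a box of rank $c$ carries the labels $c,1-c$ from left to right, or $1-c,c$ from bottom to top.

Suppose an array contains the two marked points. Its bottom and left sides are then empty. Let $e$ be the top corner. By (D1), Lemma 2.1(c) and self-conjugacy, the upper left square produces the label $e$, and the lower right square produces $1-e$. These labels differ, so they pass through the upper right square by (D3). The top side therefore reads $e,1-e$, and the right side reads $1-e,e$.

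Suppose the bottom and left sides add the same box, of rank $c$. The lower left square receives $c$ from below and $1-c$ from the left. These pass through, so the central vertex carries $\Lambda(\nu)$. The upper left square now receives $c$ twice, and produces its partner $e$. The lower right square receives $1-c$ twice. Since $\Lambda(\nu)$ is self-conjugate and (D2) commutes with conjugation, it produces $1-e$. We finish as before.

In all other cases, no label on the bottom side equals a label on the left side. So (D3) applies in all four squares. ∎

By Lemma 2.1, every addable box is either the top corner or the partner of a unique removable box. Thus (F1)–(F3) are reversible: the other three vertices of a square determine its lower left vertex, and whether it contains a point. Running the rules forwards and backwards, as in Fomin [Fo], gives the following.

**Corollary 2.3.** *Consider placements on a Ferrers board with one point in each row and column. Reading the partitions along the outer boundary gives a bijection from these placements to sequences of partitions from $\emptyset$ to $\emptyset$ that gain a box at each step right and lose a box at each step down. Transposing the placement reverses the sequence.*

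*In particular, for $|\mu|=n$, the set $X(\sigma)$ has shape $\Lambda(\mu)$ for exactly $(\dim\mu)^2$ permutations $\sigma\in S_n$.*

*Remark.* This is not the classical correspondence. It sends $321$ to $\mu=(2,1)$, and $213$ to $\mu=(1,1,1)$.

## 3. Peaks and fixed points

A *peak* of a word $w$ is a position $l$ with $w_{l-1}<w_l>w_{l+1}$. The *rank word* of a chain of partitions, growing one box at a time, lists the ranks of the added boxes. Adjacent letters of a rank word are distinct.

**Lemma 3.1.** *Let $w$ be the subword of $\sigma$ formed by the letters $\le j$. The rank word of the chain $\mu(0,j)\subset\mu(1,j)\subset\cdots$, with repetitions deleted, has the same peaks as $w$.*

*Proof.* We use induction on $j$. Number positions as in $w$, and let $k$ be the position of the letter $j$. Let $c_i$, for $i\ne k$, be the ranks at height $j-1$, and let $c_i'$ be the ranks at height $j$. Let $\nu_i$ be the partition at height $j-1$ just after position $i$.

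We have $c_i'=c_i$ for $i<k$, and $c_k'$ is the top corner of $\nu_k$. Call $i>k$ *bumped* if (F2) applies there. In that case $c_i'$ is the partner of $c_i$ in $\nu_i$. Otherwise $c_i'=c_i$.

Call $i>k$ *exceptional* if $c_i'=c_{i+1}=1$. We claim that for every other $i>k$, the pairs $(c_i,c_{i+1})$ and $(c_i',c_{i+1}')$ are in the same order. This is clear if neither position is bumped. There are three other cases.

- Only $i$ is bumped. Then $c_{i+1}$ is a corner of $\nu_i$ different from the consecutive corners $c_i,c_i'$. So it compares in the same way with both.
- Only $i+1$ is bumped. Then $c_i$ and $c_{i+1}$ are both addable to $\nu_{i-1}$. So $c_i$ is a corner of $\nu_{i+1}$ different from the consecutive corners $c_{i+1},c'_{i+1}$, and the same argument applies.
- Both are bumped. Put $e=c_i'=c_{i+1}$. We must show that the bumps $c_i\to e$ and $e\to c_{i+1}'$ go in the same direction. By Lemma 2.1(b), each goes downward exactly when $\chi(e-1)=0$, computed in $\nu_i$ and in $\nu_{i+1}$ respectively. Adding the box $e$ changes $\chi$ only at $e-2$, $e$, $1-e$ and $-1-e$. None of these is $e-1$, since $e\ne1$.

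Two consecutive positions cannot both be exceptional. Consider a position $l>k+1$ other than the last. If $l-1$ is exceptional, then $c_l=1<c_{l+1}$, and so $c'_l<c'_{l+1}$. If $l$ is exceptional, then $c'_{l-1}>c'_l=1$, and so $c_{l-1}>c_l$. In both cases $l$ is a peak of neither word. With the claim and the inductive hypothesis, this settles all positions other than $k$ and $k\pm1$.

Suppose $k>1$. Then $c_{k-1}$ is a removable corner of $\nu_k$, so $c'_{k-1}<c'_k$. In particular $c_k'\ne1$. If $k+1$ is not bumped, then $c'_{k+1}$ is another corner of $\nu_k$, so it is less than $c_k'$. If $k+1$ is bumped, then $\chi(c_k'-1)=0$ in $\nu_k$ by Lemma 2.1(a). The same then holds in $\nu_{k+1}$, so the bump goes downward. Thus $c'_k$ exceeds its neighbours, as does $w_k$.

If $k=1$, we need only check that $2$ is not a peak. Here $c_2=1<c_3$, so $2$ is not exceptional and $c_2'<c_3'$. ∎

A V-pair gives a nonempty word $w$ with distinct adjacent letters the total weight $2u^{|w|}$ if $w$ has no peak, and $0$ otherwise. So for balanced $p$, the value $F_p(w)$ depends only on the length and the peaks of $w$.

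**Lemma 3.2.** *For balanced $p$, the sum of $F_p$ over the rank words of all chains from $\kappa$ to $\mu$ is $s_{\mu/\kappa}(p)$.*

*Proof.* By the branching rule, it suffices to treat a free block and a V-pair. The first case is immediate. For a V-pair, it is standard that $s_{\mu/\kappa}$ vanishes if $\mu/\kappa$ contains a $2\times2$ square. Otherwise it equals $2^ru^{|\mu/\kappa|}$, where $r$ is the number of connected components.

In a $2\times2$ square, the boxes of contents $k\pm1$ are added between the two boxes of content $k$, and one of them has larger rank. So the rank word has a peak.

Suppose there is no such square, so that all ranks are distinct. A chain with a cut amounts to a division of the boxes into early and late ones. The early boxes are added in decreasing order of rank, and then the late boxes in increasing order. The only constraint is that adjacent boxes be added in the correct order.

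Of two adjacent boxes, the one of larger rank comes first exactly when it is early. Its status is therefore forced. The contents in a component form an interval, so every box of the component has exactly one neighbour of smaller rank, except for one box that has none. This leaves two choices for each component. ∎

For $\mu=(a\mid b)$, let $m_1\ge\dots\ge m_{2d}$ be the numbers $a_i+1$ and $b_i$ in decreasing order, so that $f(\mu)=m_1-m_2+\dots-m_{2d}$. These numbers are the absolute values of the elements of $Y(\mu)\mathbin\triangle\mathbb Z_{\le0}$. By (2.1), with $\lambda=\Lambda(\mu)$,
$$m_j=\lceil(\lambda_j-j)/2\rceil\qquad\text{whenever }\lambda_j\ge j.\tag{3.1}$$

**Lemma 3.3.** *An involution $\sigma\in S_n$ has exactly $f(\mu(n,n))$ fixed points.*

*Proof.* For a partition $\nu$ and an odd $x\ge1$, let $N(x)$ be the number of elements of $M(\Lambda(\nu))$ that are at least $x$. By (3.1), $f(\nu)$ counts the odd $x\ge1$ for which $N(x)$ is odd.

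Let $c^*$ be the odd one of $c-1$ and $c$. Adding or removing a corner $c$ changes $N(c^*)$ by one and changes no other $N(x)$. It therefore changes $f$ by $(-1)^{N(c^*)}$, with $N$ computed in $\nu$.

For the top corner, $N(c^*)=0$. For partners $c<e$, the function $\chi$ is constant on $[c^*,e^*-1]$, which contains an even number of integers. Hence $N(c^*)\equiv N(e^*)\pmod 2$.

Now follow the diagonal of the symmetric diagram. A diagonal square containing a point obeys (F1), and raises $f$ by one. Any other diagonal square either changes nothing or obeys (F2). In the last case its two diagonal vertices are $\nu$ with one partner removed and $\nu$ with the other added, so they have the same $f$. ∎

## 4. A boundary vector

We use the infinite wedge space as in [Ok]. The method of representing a weight on partitions by a Gaussian boundary vector follows [BBNV], although the vector needed here is different.

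The basis vectors $|Y\rangle$ are indexed by sets $Y\subset\mathbb Z$ with $Y\mathbin\triangle\mathbb Z_{\le0}$ finite, and $|0\rangle=|\mathbb Z_{\le0}\rangle$. We allow infinite linear combinations. The operator $\psi_a$ inserts $a$ with the sign $(-1)^{\#\{y\in Y:\,y>a\}}$, and $\psi_a^*$ is its adjoint. For $n\ne0$ put $\mathcal J_n=\sum_a\psi_{a-n}\psi_a^*$, so that
$$[\mathcal J_n,\psi_a]=\psi_{a-n},\qquad[\mathcal J_n,\psi^*_a]=-\psi^*_{a+n}.$$

Multiply the number $u$ in every block by a formal variable $\tau$, and work with power series in $\tau$. If $\log H(z;p)=\sum\pi_nz^n$, put $\Gamma_\pm(p)=\exp\sum\pi_n\mathcal J_{\pm n}$. We use the following standard facts. These operators commute up to scalars, and they and their adjoints preserve the span of the $|Y(\mu)\rangle$. We have $\Gamma_+|0\rangle=|0\rangle$, $\langle0|\Gamma_-=\langle0|$, and
$$\langle Y(\kappa)|\Gamma_+(p)|Y(\mu)\rangle=\langle Y(\mu)|\Gamma_-(p)|Y(\kappa)\rangle=s_{\mu/\kappa}(p).$$
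For $U=\Gamma_-(q)^{-1}\Gamma_+(p)$, the commutators above give
$$U\psi_aU^{-1}=\sum_jL(a-j\mid p,q)\psi_j,\qquad U\psi^*_aU^{-1}=\sum_jL(a-j\mid q,p)\psi^*_j.\tag{4.1}$$

Put $\xi_j=\psi_j$ for $j\ge1$, and $\xi_j=(-1)^j\psi_j^*$ for $j\le0$. Then $\xi_j^*|0\rangle=0$, and
$$\xi_{y_1}\cdots\xi_{y_r}|0\rangle=|\mathbb Z_{\le0}\mathbin\triangle\{y_1,\dots,y_r\}\rangle\qquad(y_1>\dots>y_r).$$
When $Y\mathbin\triangle\mathbb Z_{\le0}$ has even size, let $f(Y)$ be the alternating sum of the absolute values of its elements, in decreasing order. Thus $f(Y(\mu))=f(\mu)$. Summing over these $Y$, define
$$|B\rangle=\sum_Y\alpha^{f(Y)}|Y\rangle,\qquad\epsilon(j,k)=\operatorname{sgn}(k-j)\,\alpha^{\left||j|-|k|\right|}.$$

**Lemma 4.1.** *We have $|B\rangle=e^\Omega|0\rangle$, where $\Omega=\sum_{j<k}\epsilon(j,k)\xi_k\xi_j$.*

*Proof.* Let $y_1>\dots>y_{2d}$, put $w_i=|y_i|$, and let $m_1\ge m_2\ge\cdots$ be the $w_i$ in decreasing order. We must show that
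$$\operatorname{pf}\big(\operatorname{sgn}(j-i)\,\alpha^{|w_i-w_j|}\big)=\alpha^{m_1-m_2+\cdots}.$$
The left side is invariant under cyclic shifts of $w$, because a shift applies an odd permutation and negates one row and column. Since $w$ first decreases and then increases, $m_1$ and $m_2$ occur in cyclically adjacent positions. Shift them to the first two positions. Outside the first two columns, the first two rows are now proportional. So the pfaffian is $\alpha^{m_1-m_2}$ times the pfaffian for the remaining entries, and we conclude by induction. ∎

*Remark.* This evaluation is an instance of the pfaffian formula for boundary spins of a planar Ising model [GBK]. The graph is a path, visited along both of its sides.

We have $\langle0|e^\Omega=\langle0|$, and conjugation by $e^\Omega$ sends linear combinations of the $\psi_j,\psi_j^*$ to linear combinations. Wick's theorem therefore gives
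$$\langle0|\eta_1\cdots\eta_{2n}|B\rangle=\operatorname{pf}\big(\langle0|\eta_i\eta_j|B\rangle\big)_{i<j}\tag{4.2}$$
for any such combinations $\eta_i$ that are finite in each order of $\tau$. Here $\langle0|\xi_j^*\xi_k^*|B\rangle=\epsilon(j,k)$. Every other product of two of the $\xi_j,\xi_j^*$ has the same value as it would with $|0\rangle$ in place of $|B\rangle$.

**Lemma 4.2.** *If $p$ is balanced, then $\Gamma_-(p)^{-1}\Gamma_+(p)|B\rangle$ is a scalar multiple of $|B\rangle$.*

*Proof.* Since $\pi_n=0$ for even $n$, it suffices to show that $|B\rangle$ is an eigenvector of $T=\mathcal J_n-\mathcal J_{-n}$ for odd $n$. We treat $\alpha$ as an indeterminate. For $m\in\mathbb Z$ put
$$\phi_m^\pm=\psi_m\pm(-1)^m\psi^*_{-m},\qquad\theta_m^\pm=\phi_m^-\pm(-1)^m\phi^+_{-m},\qquad R_m=\theta_m^++\alpha\theta^-_{m+1}.$$
For $m\ge1$ we have
$$\phi_m^\pm=\xi_m\pm\xi_{-m},\qquad\phi^\pm_{-m}=(-1)^m(\xi^*_{-m}\pm\xi_m^*),\qquad\phi_0^\pm=\xi_0^*\pm\xi_0.\tag{4.3}$$

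We first show that every $R_m$ kills $|B\rangle$. For $m\ge0$ put
$$G_m=\sum_{k>m}\alpha^{k-m-1}\phi_k^-,\qquad G'_m=\alpha^m\xi_0+\sum_{1\le k\le m}\alpha^{m-k}\phi_k^+.$$
Write $\equiv$ for equality after application to $|B\rangle$. Lemma 4.1 gives $\xi_j^*\equiv\sum_k\epsilon(k,j)\xi_k$. That is,
$$\xi_0^*\equiv-\alpha G_0,\qquad\xi^*_{\pm m}\equiv-\alpha G_m\pm(\xi_{\mp m}+\alpha G'_{m-1})\quad(m\ge1).$$
Using (4.3), we find for all $m\ge0$ that
$$\theta_m^+\equiv-2\alpha G_m,\qquad\theta^-_{m+1}\equiv2G_m,$$
$$\theta^+_{-m-1}\equiv2(-1)^m\alpha G'_m,\qquad\theta^-_{-m}\equiv-2(-1)^mG'_m.$$
Hence $R_m\equiv0$ and $R_{-m-1}\equiv0$.

Because $n$ is odd, $[T,\phi_m^\pm]=\phi^\pm_{m-n}-\phi^\pm_{m+n}$. The same relation follows for $\theta_m^\pm$, and so $[T,R_m]=R_{m-n}-R_{m+n}$. Thus every $R_m$ kills
$$v=T|B\rangle-\langle0|T|B\rangle\,|B\rangle,$$
and $\langle0|v=0$.

Suppose $v\ne0$, and let $v_0$ be the coefficient of the lowest power of $\alpha$ in $v$. Then $\theta_m^+v_0=0$ for all $m$. By (4.3), each $\xi_j^*v_0$ is then a multiple of $\xi_{-j}v_0$. Choose a monomial in the $\xi$'s of least degree $d\ge1$ occurring in $v_0$, and a factor $\xi_j$ of it. Then $\xi_j^*v_0$ has a term of degree $d-1$, while $\xi_{-j}v_0$ has none. This contradiction shows that $v=0$. ∎

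## 5. One mirror: $\mathsf v$ and $\mathsf h$

For balanced $p$ and a strict partition $\gamma$, let $Q_\gamma[p]$ be the Schur $Q$-function specialized by $\sum_k Q_{(k)}z^k=H(z;p)$. For any $p$, form $\hat p$ by replacing each monotone block with a V-pair and doubling $u$ in each free block. Then $H(z;\hat p)=H(z;p)/H(-z;p)$.

**Theorem 5.1.** *For integers $a,b$ put*
$$k(a,b)=\tfrac12L(a)L(b)+\sum_{l\ge1}(-1)^lL(a+l)L(b-l),\qquad L(a)=L(a\mid\hat p_+,p_-),$$
*and for $a,b\ge1$ put*
$$K^{\mathsf v}(a,b)=\begin{pmatrix}k(a,b)&(-1)^bk(a,-b)\\-(-1)^ak(b,-a)&(-1)^{a+b}k(-a,-b)\end{pmatrix}.$$
*Then $0\notin M(\lambda^{\mathsf v})$ and $-1\in M(\lambda^{\mathsf h})$ always. For finite sets $S_\pm$ of positive integers,*
$$\Pr\big(S_+\cup(-S_-)\subset M(\lambda^{\mathsf v})\big)=\Pr\big((S_+-1)\cup(-S_--1)\subset M(\lambda^{\mathsf h})\big)=\operatorname{pf}[K^{\mathsf v};S_+,S_-].$$

*Proof.* Call permutations equivalent if they are connected by Knuth moves and exchanges of the first two letters. By Sagan and Worley [Sa, Wo], each class contains the row word of exactly one standard shifted tableau $T$. Moreover, if $T$ has shape $\gamma$, the fundamental quasisymmetric functions indexed by the descent sets in the class sum to $P_\gamma$. Hence $F_{p_+}$ sums over the class to $2^{-\ell(\gamma)}Q_\gamma[\hat p_+]$.

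Knuth moves preserve the descents of $\sigma^{-1}$. The other move exchanges the letters $1$ and $2$ in $\sigma^{-1}$, which preserves its peaks. So $F_{p_-}(\sigma^{-1})$ is constant on each class. Its values, summed over the tableaux of shape $\gamma$, give $Q_\gamma[p_-]$: this is the marked shifted tableau formula for $Q_\gamma$, grouped by standardization. Thus
$$\Pr(\gamma)\propto2^{-\ell(\gamma)}Q_\gamma[\hat p_+]Q_\gamma[p_-].$$
By Matsumoto [Ma, Theorem 3.1], the set of parts of $\gamma$ under this measure has pfaffian kernel $K^{\mathsf v}$.

The partition $\lambda^{\mathsf v}$ is the insertion shape of the word $\bar\sigma\sigma$, where the bar denotes reversal. We recall why this shape is $(\gamma\mid\gamma-1)$; compare [Sa, Ha]. The reversal of a Knuth move on distinct letters is a Knuth move, and $abba$ is Knuth equivalent to $baab$. So we may assume that $\sigma=w_\ell\cdots w_1$, where the $w_i$ are the rows of $T$.

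For $i\le j$, put the entry $T(i,j)$ in both positions $(j,i)$ and $(i,j+1)$. This gives a semistandard tableau of shape $(\gamma\mid\gamma-1)$. Remove its first column, then the rest of its first row, and repeat. This shows that its word is Knuth equivalent to $\bar w_1\cdots\bar w_\ell w_\ell\cdots w_1=\bar\sigma\sigma$.

Therefore $M(\lambda^{\mathsf v})=\gamma\cup\{-a:a\ge1,\ a\notin\gamma\}$. A quarter turn gives $\lambda^{\mathsf h}=(\lambda^{\mathsf v})'$. Now apply Lemma 1.1. ∎

## 6. Two and four mirrors: $\boxplus$ and $\circledast$

We treat several rectangles at once. Choose balanced initial segments
$$p_1\subset\dots\subset p_k\ \text{ of }p_+,\qquad q_1\supset\dots\supset q_k\ \text{ of }p_-.$$
Let $\lambda^i=\Lambda(\mu^i)$ be the shape of the part of $X(\sigma)$ in the centred rectangle determined by the column blocks $p_i$ and the row blocks $q_i$. For $\circledast$ we put $p_+=p_-=p$ and require the last rectangle to be a square, so $p_k=q_k$. The choice $k=1$, $p_1=p_+$, $q_1=p_-$ gives $\lambda^\boxplus$ and $\lambda^\circledast$ themselves.

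Let $\mathcal M=\{(i,x):x\in M(\lambda^i)\}$. For a finite $S\subset\{1,\dots,k\}\times\mathbb Z$, put
$$S_+=\{(i,a):(i,2a-1)\in S\},\qquad S_-=\{(i,a):(i,-2a)\in S\}.$$

**Theorem 6.1.** *In the class $\boxplus$ we have $\Pr(\lambda^\boxplus=\Lambda(\mu))\propto s_\mu(p_+)s_\mu(p_-)$, and*
$$\Pr(S\subset\mathcal M)=\det[C;S_+,S_-],$$
*where*
$$C(i,a;i',b)=\begin{cases}\phantom{-}\sum_{l\ge0}L(a+l\mid p_i,q_i)\,L(b+l\mid q_{i'},p_{i'})&i\le i',\\[2pt]-\sum_{l<0}L(a+l\mid p_i,q_i)\,L(b+l\mid q_{i'},p_{i'})&i>i'.\end{cases}$$

*Proof.* Discard the points of $\sigma$ outside the union of the rectangles. What remains is a placement on a Ferrers board. Write $p_i/p_{i-1}$ and $q_i/q_{i+1}$ for the successive differences of the segments, with $p_0$ and $q_{k+1}$ empty. These differences are balanced.

The weight of the placement is a product of factors $F_{p_i/p_{i-1}}$ and $F_{q_i/q_{i+1}}$, one for each straight segment of the outer boundary. By Lemma 3.1 and its transpose, each factor may be evaluated on the rank word of that segment, read in the direction of growth. Corollary 2.3 and Lemma 3.2 now give
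$$\Pr(\mu^1,\dots,\mu^k)\propto\sum_{\kappa^1,\dots,\kappa^{k-1}}\ \prod_{i=1}^ks_{\mu^i/\kappa^{i-1}}(p_i/p_{i-1})\,s_{\mu^i/\kappa^i}(q_i/q_{i+1}),\tag{6.1}$$
with $\kappa^0=\kappa^k=\emptyset$. This is a Schur process, whose kernel was found in [OR]. We repeat the computation, since the next proof uses it.

Let $\mathcal Y=\{(i,a):a\in Y(\mu^i)\}$. Fix a finite set $D$, and put $N_i=\prod_{(i,a)\in D}\psi_a\psi_a^*$. By (6.1), $\Pr(D\subset\mathcal Y)$ is proportional to
$$\langle0|\Gamma_+(p_1)N_1\,\Gamma_-(q_1/q_2)\Gamma_+(p_2/p_1)N_2\cdots\Gamma_+(p_k/p_{k-1})N_k|v\rangle,$$
where $|v\rangle=\Gamma_-(q_k)|0\rangle$. With $U_i=\Gamma_-(q_i)^{-1}\Gamma_+(p_i)$, this is proportional to
$$\langle0|(U_1N_1U_1^{-1})\cdots(U_kN_kU_k^{-1})\,U_k|v\rangle.\tag{6.2}$$
The constants do not depend on $D$, and $U_k|v\rangle$ is a multiple of $|0\rangle$. Taking $D=\emptyset$ shows that the probability is exactly (6.2) with $U_k|v\rangle$ replaced by $|0\rangle$.

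Apply (4.1) and Wick's theorem. The nonzero contractions are $\langle0|\psi_j\psi_j^*|0\rangle=1$ for $j\le0$, and $\langle0|\psi_j^*\psi_j|0\rangle=1$ for $j\ge1$. Operators with the same $i$ and different $a$ anticommute. We obtain $\Pr(D\subset\mathcal Y)=\det C(D)$ as power series in $\tau$.

Multiply both sides by the total mass. They are then analytic in a disc of radius greater than $1$, since the coefficients $L(a\mid\cdot,\cdot)$ decay exponentially in $|a|$, uniformly in such a disc. So we may set $\tau=1$. The theorem follows from (2.1) and Lemma 1.1. ∎

**Theorem 6.2.** *In the class $\circledast$ we have $\Pr(\lambda^\circledast=\Lambda(\mu))\propto\alpha^{f(\mu)}s_\mu(p)$, and*
$$\Pr(S\subset\mathcal M)=\operatorname{pf}[K^\circledast;S_+,S_-].$$
*Here, for $x=(i,a)$ and $x'=(i',b)$,*
$$K^\circledast(x,x')=\begin{pmatrix}0&C(x;x')\\-C(x';x)&0\end{pmatrix}+\sum_{j,l\in\mathbb Z}\operatorname{sgn}(l-j)\,\alpha^{\left||j|-|l|\right|}A(x,j)A(x',l)^t,$$
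*with $C$ as in Theorem 6.1 and*
$$A(x,j)=\begin{pmatrix}\delta_{j\le0}\,(-1)^jL(a-j\mid p_i,q_i)\\ \delta_{j\ge1}\,L(a-j\mid q_i,p_i)\end{pmatrix}.$$

*Proof.* Keep the points in the rectangles and in their transposes. They form a symmetric placement on a symmetric Ferrers board. By Corollary 2.3, such a placement corresponds to the half of the boundary sequence that ends on the diagonal at $\mu^k$.

Each block of $q_1$ occurs exactly once along this half: the blocks of $p_k$ occur horizontally, and the others vertically. All the fixed points lie in the last square, and by Lemma 3.3 there are $f(\mu^k)$ of them. The preceding proof therefore gives (6.1), with its last factor $s_{\mu^k}(q_k)$ replaced by $\alpha^{f(\mu^k)}$.

Thus (6.2) holds with $|v\rangle=|B\rangle$. Since $p_k=q_k$, Lemma 4.2 shows that $U_k|B\rangle$ is a multiple of $|B\rangle$. As $\langle0|B\rangle=1$, we get
$$\Pr(D\subset\mathcal Y)=\langle0|(U_1N_1U_1^{-1})\cdots(U_kN_kU_k^{-1})|B\rangle.$$

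Now apply (4.2). The vacuum contractions give the first term of $K^\circledast$, as before. By (4.1), the two entries of $A(x,j)$ are the coefficients of $\xi_j^*$ in $U_i\psi_aU_i^{-1}$ and $U_i\psi_a^*U_i^{-1}$. So the contractions $\langle0|\xi_j^*\xi_l^*|B\rangle=\epsilon(j,l)$ give the second term. Hence $\Pr(D\subset\mathcal Y)=\operatorname{pf}K^\circledast(D)$ as power series in $\tau$.

Choose $\rho>0$ larger than the number $u$ in every monotone block, with $\rho\max(1,\alpha)<1$. In a $\tau$-disc of radius slightly greater than $1$, the total mass converges, and $L(a\mid\cdot,\cdot)=O(\rho^{|a|})$ uniformly. Since $|\epsilon(j,l)|\le\max(1,\alpha)^{|j|+|l|}$, the kernel converges absolutely and uniformly there. We may therefore set $\tau=1$ as before, and apply (2.1) and Lemma 1.1. ∎

*Remark 1.* Comparing the total mass with the one given by Littlewood's identity yields, for $p$ made of V-pairs $u_1,u_2,\dots$,
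$$\sum_\mu\alpha^{f(\mu)}s_\mu(p)=\prod_i\frac{1+\alpha u_i}{1-\alpha u_i}\ \prod_{i,j}\frac{1+u_iu_j}{1-u_iu_j}.$$
At $\alpha=1$, the law of $\mu$ is an involution measure of [Ra, §4]. At $\alpha=0$ it is supported on the partitions $(a\mid a+1)$, and is one of the measures of [Ra, §7]. The full symmetry class joins these two measures in a single pfaffian family.

*Remark 2.* The formulas fail without balance. If $p_-$ is a single decreasing block, then $\sigma=321$ can occur. It gives $\mu=(2,1)$, although $s_{(2,1)}(p_-)=0$.

Together with [Ra, §§3–7], Theorems 5.1, 6.1 and 6.2 give the statement announced in the introduction.

**Corollary 6.3.** *Let $G$ be any subgroup of the symmetry group of the square. Let $\lambda$ be the shape of the union of the $G$-images of a homogeneous Poisson process in the square. Then $\{\lambda_j-j\}$ has pfaffian correlation functions.*

## 7. Halved rows

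In [Ra], the classes with a half turn are related to the unsymmetrized class by halving the rows. Our two classes are related in the same way to the shifted Schur measure. Let $m=(m_1,m_2,\dots)$ be the partition formed by the positive numbers among the $\lceil(\lambda_j-j)/2\rceil$, as in (3.1).

The proof below uses the standard splitting of a charged fermion into two neutral ones. See [HO] for its use in expanding Schur functions in products of $Q$-functions.

**Theorem 7.1.** *For $\lambda^\boxplus$, the partition $m$ is distributed as the union of two independent strict partitions, each with law proportional to $2^{-\ell(\gamma)}Q_\gamma[p_+]Q_\gamma[p_-]$.*

*For $\lambda^\circledast$, the partitions $\gamma=(m_1,m_3,\dots)$ and $\delta=(m_2,m_4,\dots)$ have joint law proportional to*
$$2^{-\ell(\gamma)}Q_\gamma[p]\,Q_{\gamma/\delta}(\alpha)\,Q_\delta[p],$$
*where the middle factor is a skew $Q$-function of one variable. In particular, for every $\alpha$, the law of $\delta$ is proportional to $2^{-\ell(\delta)}Q_\delta[p]^2$.*

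*Proof.* Let $V_m$ be spanned by the $|Y\rangle$ for which $Y\mathbin\triangle\mathbb Z_{\le0}$ has even size and has nonzero absolute values $m$. Take strict partitions $\gamma,\delta$ with multiset union $m$, pad each to even length with a zero if necessary, and put
$$v_{\gamma\delta}=\phi^-_{\gamma_1}\phi^-_{\gamma_2}\cdots\phi^+_{\delta_1}\phi^+_{\delta_2}\cdots|0\rangle.$$
By (4.3), these vectors form an orthogonal basis of $V_m$, with squared norms $2^{\ell(\gamma)+\ell(\delta)}$.

For balanced $p$ we have $\Gamma_+(p)\phi_a^\pm\Gamma_+(p)^{-1}=\sum_kh_k(p)\phi^\pm_{a-k}$. So for $a>b\ge0$,
$$\langle0|\Gamma_+(p)\phi_a^\pm\phi_b^\pm|0\rangle=\pm\Big(h_ah_b+2\sum_{k\ge1}(-1)^kh_{a+k}h_{b-k}\Big)=\pm Q_{(a,b)}[p].$$
The mixed contractions $\langle0|\Gamma_+(p)\phi_a^-\phi_b^+|0\rangle=h_ah_b$ form a matrix of rank one. Since both groups of operators have even size, the mixed contractions contribute nothing to the Wick pfaffian. Schur's pfaffian formula for $Q_\gamma$ therefore gives
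$$\langle0|\Gamma_+(p)\,v_{\gamma\delta}=\pm Q_\gamma[p]Q_\delta[p],$$
with a sign independent of $p$. The first assertion follows by computing $\sum s_\mu(p_+)s_\mu(p_-)$, over the $\mu$ with given $m$, in this orthogonal basis.

For the second assertion, construct the sum of all the $|Y\rangle$ in $V_m$ by adjoining the absolute values in increasing order. Suppose the polynomial in the $\xi$'s constructed so far is $w$. A part $a=m_j$ of multiplicity one replaces $w$ by
$$\xi_aw+w\xi_{-a}=(\xi_a+(-1)^j\xi_{-a})w.$$
A part of multiplicity two replaces it by $\xi_aw\xi_{-a}=\pm\frac12\phi_a^-\phi_a^+w$. The sum is therefore $\pm2^{-r}v_{\gamma\delta}$, where $\gamma=(m_1,m_3,\dots)$, $\delta=(m_2,m_4,\dots)$, and $r$ is the number of their common parts.

It follows that the total weight of $m$ is $2^{-r}\alpha^{|\gamma|-|\delta|}Q_\gamma[p]Q_\delta[p]$, the sign being fixed by positivity. By [Mac, III.5], $Q_{\gamma/\delta}(\alpha)$ equals $2^{\ell(\gamma)-r}\alpha^{|\gamma|-|\delta|}$ when $\gamma$ and $\delta$ interlace, and vanishes otherwise. This gives the joint law. Summing over $\gamma$ by the skew Cauchy identity gives the law of $\delta$. ∎

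**Corollary 7.2.** *Let each parameter set be a single free block $t$, and let $t\to\infty$. In finite-dimensional distributions:*

*(a) The sequence $(\lambda_j^\boxplus-4t)/(2t^{1/3})$ converges to the union of two independent Airy point processes, listed in decreasing order. In particular, the first row has limit distribution $F_{\mathrm{GUE}}(s)^2$.*

*(b) For every $\alpha$, the sequence $(\lambda^\circledast_{2j}-4t)/(2t^{1/3})$ converges to the Airy point process. For $\alpha=0$, row $2j-1$ has the same limit as row $2j$, so the first row has limit distribution $F_{\mathrm{GUE}}(s)$.*

*Proof.* Under the law proportional to $2^{-\ell(\gamma)}Q_\gamma[t]^2$, the sequence $(\gamma_j-2t)/t^{1/3}$ converges to the Airy point process [Ma, §4]. Apply Theorem 7.1, noting that $|\lambda_j-2m_j|\le j$ whenever $m_j>0$. For $\alpha=0$ we have $f(\mu)=0$, so $m_{2j-1}=m_{2j}$. ∎

*Remark.* These limits do not depend on the convention for ties. A subset of $X(\sigma)$ that is weakly increasing in both coordinates has at most one tie in each coordinate. So changing between weak and strict inequalities alters $\lambda_1+\dots+\lambda_k$ by at most $2k$.
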